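\documentclass{article}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\agr}{\mathrm{aggregate}}
\newcommand{\argmax}{\operatornamewithlimits{argmax}}

\title{A short proof of the aggregation theorem\\ for homothetic preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consumers with homothetic preferences and fixed incomes jointly behave as one consumer. Sandomirskiy and Ushchev showed that her logarithmic expenditure function is the income-weighted average of the individual ones. We give a one-page proof that covers the existence of this consumer, the equality of demand sets at all positive prices, and the formula. It treats each consumer as a profit-maximizing firm, so that existence and the formula come from a single identity. The proof uses no derivatives, integrals, or duality theorems, and it applies to non-convex preferences as well.
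\end{abstract}

\section{Introduction}

Why can a population of homothetic consumers be replaced by a single consumer, and what is her preference? \cite{eisenberg} proved that such an aggregate consumer exists. The main theorem of \citet[Theorem~1]{SU} identifies her: if consumer $k$ has expenditure function $E_k$ and receives a fraction $\beta_k$ of total income, then
$$\ln E_\agr=\sum_k \beta_k\cdot\ln E_k.$$
Their results on welfare bounds, invariant domains, and indecomposable preferences are built on this formula. They prove it twice, and both proofs take Eisenberg's theorem as an input. We prove the whole statement, including Eisenberg's part, from the definitions.

\medskip

The idea is to get rid of budget constraints before aggregating. A consumer with a homogeneous utility $u$ and a unit budget buys the same bundles as a firm that maximizes the profit
$$\ln u(\vec{x})-\langle\vec{p},\vec{x}\rangle$$
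with no limit on its spending. The maximal profit is $-1-\ln E(\vec{p})$. This observation is used twice.

\begin{enumerate}[label=(\roman*)]
\item \emph{Existence and the formula.} When firms merge, their optimal purchases add up, and so do their profits. The first fact is Eisenberg's theorem, and the second is the formula for $\ln E_\agr$.
\item \emph{Uniqueness.} After a change in prices, a firm can always repeat its old purchase. This bounds the change in its profit on both sides in terms of demand alone. The gaps between the bounds telescope, so every aggregate consumer satisfies the formula.
\end{enumerate}

\subsection{Related literature}

The aggregate consumer goes back to \cite{EG} for linear utilities and to \cite{eisenberg} for homogeneous ones; see also \cite{CM} and \cite{SS}. The aggregate utility that we use is Eisenberg's. \cite{SU} remark in a footnote that their formula and Eisenberg's result are related by the duality for inf-convolution. The first step of our proof can be read as an elementary form of that remark in which maximizers are tracked along with values.

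The unconstrained problem comes from the literature on Fisher markets, where its solution is called the Gale demand and is known to equal the usual demand for homogeneous utilities \citep*{NS,GTV}. It arises when the Lagrangian of the Eisenberg--Gale program is split across buyers. The resulting dual program, its expression through expenditure functions, and the relation between its subgradients and excess demand are studied by \cite*{CCD}, \cite{cole}, and \cite*{GAG}. These computations are the closest to ours. Since our prices are given and do not have to be found as multipliers, we need no duality theorem.

The aggregation of firms is textbook material \citep*[Section~5.E]{MWG}. The telescoping argument is a classical way to see that subgradients determine a convex function up to a constant; for that fact, see \citet[Theorem~24.9]{rock}. In index number theory, it corresponds to chaining the Laspeyres and Paasche bounds \citep{SamSw}.

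Thus neither the theorem nor the separate ingredients are new. Our contribution is to combine them into a short and complete proof, which we compare with the earlier ones in Section~\ref{sec_compare}.

\section{Preliminaries}

The model is that of \cite{SU}.

\paragraph{Notation.} There are $n\geq 1$ goods. Bundles $\vec{x}$ belong to the non-negative orthant $\R_+^n$, and prices $\vec{p}$ belong to the strictly positive orthant $\R_{++}^n$. The cost of a bundle is $\langle\vec{p},\vec{x}\rangle=\sum_i p_ix_i$. Sets of bundles are added and scaled element by element. We put $\ln 0=-\infty$.

\paragraph{Preferences, demand, and expenditure.} A \emph{homogeneous utility} is a continuous, non-decreasing, concave function $u\colon\R_+^n\to\R_+$ that is not identically zero and satisfies $u(t\cdot\vec{x})=t\cdot u(\vec{x})$ for $t\geq 0$. A preference is \emph{homothetic} if it is represented by such a function. The demand at a budget $b>0$ and the expenditure function are
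$$D(\vec{p},b)=\argmax_{\vec{x}\in\R_+^n\,:\ \langle\vec{p},\vec{x}\rangle\leq b}u(\vec{x})
\qquad\text{and}\qquad
E(\vec{p})=\inf_{\vec{x}\in\R_+^n\,:\ u(\vec{x})\geq 1}\langle\vec{p},\vec{x}\rangle.$$
We treat demand as a set throughout. Multiplying $u$ by $c>0$ preserves the preference and divides $E$ by $c$. Hence an additive constant in $\ln E$ is a matter of normalization.

\paragraph{Consumers as firms.} With a homogeneous utility $u$, we associate the \emph{profit}
$$\pi(\vec{p},\vec{x})=\ln u(\vec{x})-\langle\vec{p},\vec{x}\rangle.$$

\begin{lemma}\label{lm_firm}
For all $\vec{p}\in\R_{++}^n$ and $b>0$, we have $0<E(\vec{p})<\infty$ and $D(\vec{p},b)=b\cdot D(\vec{p},1)\neq\emptyset$. Moreover,
\begin{equation}\label{eq_firm}
\argmax_{\vec{x}\in\R_+^n}\pi(\vec{p},\vec{x})=D(\vec{p},1)
\qquad\text{and}\qquad
\max_{\vec{x}\in\R_+^n}\pi(\vec{p},\vec{x})=-1-\ln E(\vec{p}).
\end{equation}
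\end{lemma}

\begin{proof}
Write each non-zero bundle as $t\cdot\vec{y}$, where $t>0$ is its cost and $\vec{y}$ has cost~$1$. Bundles of cost~$1$ form a compact set. Let $v$ be the maximum of $u$ on this set and $Y$ the set of maximizers. The equality $u(t\cdot\vec{y})=t\cdot u(\vec{y})$ shows that $v>0$, $D(\vec{p},b)=b\cdot Y$, and $E(\vec{p})=1/v$. It also separates the variables in the profit:
$$\pi(\vec{p},t\cdot\vec{y})=\ln u(\vec{y})+(\ln t-t).$$
The first term is at most $\ln v$, with equality exactly for $\vec{y}\in Y$. The second is at most $-1$, with equality exactly for $t=1$. Since the zero bundle has profit $-\infty$, we obtain~\eqref{eq_firm}.
\end{proof}

\section{Preference aggregation}

A population consists of $m\geq 1$ consumers with homogeneous utilities $u_1,\ldots,u_m$ and positive budgets $b_1,\ldots,b_m$. We write $D_k$, $E_k$, and $\pi_k$ for the demand, expenditure function, and profit of consumer $k$, and put $B=\sum_k b_k$ and $\beta_k=b_k/B$.

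\begin{definition}
A homothetic preference is an aggregate preference of the population if its demand satisfies
\begin{equation}\label{eq_demand}
D_\agr(\vec{p},B)=\sum_{k=1}^m D_k(\vec{p},b_k)\qquad\text{for all }\vec{p}\in\R_{++}^n.
\end{equation}
\end{definition}

Demand is proportional to the budget, so~\eqref{eq_demand} is equivalent to
\begin{equation}\label{eq_unit}
D_\agr(\vec{p},1)=\sum_{k=1}^m\beta_k\cdot D_k(\vec{p},1)\qquad\text{for all }\vec{p}\in\R_{++}^n.
\end{equation}

\begin{theorem}[\citealp{eisenberg,SU}]\label{th_main}
Every population has an aggregate preference. The expenditure function of any aggregate preference, suitably normalized, satisfies
\begin{equation}\label{eq_main}
\ln E_\agr(\vec{p})=\sum_{k=1}^m\beta_k\cdot\ln E_k(\vec{p})\qquad\text{for all }\vec{p}\in\R_{++}^n.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: there is a preference satisfying both~\eqref{eq_unit} and~\eqref{eq_main}.} Define
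\begin{equation}\label{eq_U}
u(\vec{x})=\max\left\{\prod_{k=1}^m u_k(\vec{x}_k)^{\beta_k}\ :\ \vec{x}_k\in\R_+^n,\quad \sum_{k=1}^m\beta_k\cdot\vec{x}_k=\vec{x}\right\}.
\end{equation}
We first check that $u$ is a homogeneous utility. The feasible collections are given by $x_{k,i}=\theta_{k,i}\cdot x_i/\beta_k$, where the shares $\theta_{k,i}\geq 0$ satisfy $\sum_k\theta_{k,i}=1$ for each good $i$. So $u$ is the maximum, over a fixed compact set of shares, of a function that is continuous in $(\theta,\vec{x})$ and is non-decreasing and homogeneous in $\vec{x}$. Hence the maximum is attained, and $u$ is continuous, non-decreasing, and homogeneous. It is concave because the constraint in~\eqref{eq_U} is linear and the objective, a geometric mean of non-negative concave functions, is concave. It is not identically zero because we can pick each $\vec{x}_k$ with $u_k(\vec{x}_k)>0$.

Take logarithms in~\eqref{eq_U} and subtract $\langle\vec{p},\vec{x}\rangle=\sum_k\beta_k\langle\vec{p},\vec{x}_k\rangle$. The profit associated with $u$ becomes
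\begin{equation}\label{eq_merge}
\pi(\vec{p},\vec{x})=\max\left\{\sum_{k=1}^m\beta_k\cdot\pi_k(\vec{p},\vec{x}_k)\ :\ \vec{x}_k\in\R_+^n,\quad \sum_{k=1}^m\beta_k\cdot\vec{x}_k=\vec{x}\right\}.
\end{equation}
Maximizing over $\vec{x}$ removes the only constraint linking the bundles $\vec{x}_k$, so each term is maximized separately. Therefore,
$$\argmax\pi(\vec{p},\cdot)=\sum_{k=1}^m\beta_k\cdot\argmax\pi_k(\vec{p},\cdot)
\qquad\text{and}\qquad
\max\pi(\vec{p},\cdot)=\sum_{k=1}^m\beta_k\cdot\max\pi_k(\vec{p},\cdot).$$
By Lemma~\ref{lm_firm}, the first equality is~\eqref{eq_unit} and the second is~\eqref{eq_main}.

\medskip
\emph{Step 2: every aggregate preference satisfies~\eqref{eq_main}.} Take any homothetic consumer and select a bundle $\vec{x}(\vec{p})\in D(\vec{p},1)$ for each $\vec{p}$. By Lemma~\ref{lm_firm}, the profit from $\vec{x}(\vec{p})$ equals $-1-\ln E(\vec{p})$ at prices $\vec{p}$ and is at most $-1-\ln E(\vec{q})$ at prices $\vec{q}$. Subtracting, and then exchanging the roles of $\vec{p}$ and $\vec{q}$, we get
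\begin{equation}\label{eq_bounds}
\langle\vec{q}-\vec{p},\,\vec{x}(\vec{q})\rangle\ \leq\ \ln E(\vec{q})-\ln E(\vec{p})\ \leq\ \langle\vec{q}-\vec{p},\,\vec{x}(\vec{p})\rangle.
\end{equation}

Now fix an aggregate preference, select $\vec{x}_k(\vec{p})\in D_k(\vec{p},1)$, and put $\vec{x}(\vec{p})=\sum_k\beta_k\cdot\vec{x}_k(\vec{p})$. With this $\vec{x}$, the bounds~\eqref{eq_bounds} hold for $\ln E_\agr$ by~\eqref{eq_unit}. They also hold for $\sum_k\beta_k\ln E_k$, by averaging the individual bounds. So the difference $h=\ln E_\agr-\sum_k\beta_k\ln E_k$ satisfies
$$|h(\vec{q})-h(\vec{p})|\leq\langle\vec{q}-\vec{p},\ \vec{x}(\vec{p})-\vec{x}(\vec{q})\rangle\qquad\text{for all }\vec{p},\vec{q}\in\R_{++}^n.$$
Apply this inequality to consecutive points $\vec{p}^j=\vec{p}+\frac{j}{N}(\vec{q}-\vec{p})$, $j=0,\ldots,N$, and add up:
$$|h(\vec{q})-h(\vec{p})|\leq\frac1N\sum_{j=0}^{N-1}\big\langle\vec{q}-\vec{p},\ \vec{x}(\vec{p}^j)-\vec{x}(\vec{p}^{j+1})\big\rangle=\frac1N\big\langle\vec{q}-\vec{p},\ \vec{x}(\vec{p})-\vec{x}(\vec{q})\big\rangle.$$
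Since $N$ is arbitrary, $h$ is constant. Multiplying the aggregate utility by $e^{h}$ gives~\eqref{eq_main}.
\end{proof}

The formula extends to zero prices in the form $E_\agr=\prod_k E_k^{\beta_k}$. Indeed, for $\vec{p}\in\R_+^n$ and $\vec{e}=(1,\ldots,1)$, exchanging two infima shows that $E(\vec{p}+\varepsilon\vec{e})$ decreases to $E(\vec{p})$ as $\varepsilon\downarrow0$.

It is a standard fact that an expenditure function determines the homothetic preference, so~\eqref{eq_main} describes the aggregate preference completely. The proof above does not use this fact, but we verify it in Appendix~\ref{app_dual} for completeness.

\subsection{Connection to earlier proofs}\label{sec_compare}

Our argument relies on three outside facts. They are the inequality $\ln t\leq t-1$ with its equality case, the concavity of the geometric mean, and the existence and continuity of a maximum over a fixed compact set. The other proofs known to us require more.

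\paragraph{Through gradients.} The proof in the main text of \cite{SU} rewrites~\eqref{eq_demand} as an equality of gradients and integrates it. It takes only a few lines because it draws on four results: Eisenberg's theorem, Shephard's lemma, the differentiability of concave functions almost everywhere, and the fact that a locally Lipschitz function whose gradient vanishes almost everywhere is constant. Step~1 replaces the first of these. Step~2 replaces the other three and is independent of Step~1, so a reader who grants existence needs only Lemma~\ref{lm_firm} and Step~2.

\paragraph{Through the division of income.} The proof in their Appendix~C.1 also starts from Eisenberg's theorem and computes the indirect utility of~\eqref{eq_U}. There, the consumers are linked by a joint budget constraint. The work is to show, by rescaling bundles and using the equality case of Jensen's inequality, that the optimum spends the fraction $\beta_k$ on consumer $k$. In~\eqref{eq_merge}, there is no budget to divide, and Eisenberg's theorem is obtained together with the formula.

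\paragraph{Through superdifferentials.} One can also dispense with Eisenberg's theorem by using convex analysis, in the spirit of \cite{GAG}. This route needs the duality theorem to recognize $\prod_kE_k^{\beta_k}$ as an expenditure function and the set-valued Shephard lemma $D(\vec{p},b)=b\cdot\partial\ln E(\vec{p})$. It then needs the sum rule and the uniqueness theorem for superdifferentials \citep[Theorems~23.8 and~24.9]{rock}. The usual proofs of the first three use separation of convex sets, which our proof avoids.

\subsection{Application: non-convex preferences}

Concavity of the individual utilities was used only to check that~\eqref{eq_U} is concave. The same proof therefore gives the following result.\footnote{Non-concave utilities in homothetic Fisher markets are also considered by \cite*{GZG}.}

\begin{corollary}
Theorem~\ref{th_main} remains true if concavity is dropped from the definition of a homogeneous utility, both for the individuals and for the aggregate consumer.
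\end{corollary}

In this setting, the expenditure function no longer determines the preference. Still,~\eqref{eq_demand} holds as an exact equality of sets, which the superdifferential route cannot deliver.

\begin{example}
Two consumers with unit budgets have the same utility $\max\{x_1,x_2\}$. At prices $(1,1)$, market demand consists of the three bundles $(2,0)$, $(1,1)$, and $(0,2)$. Formula~\eqref{eq_U} gives
$$u(\vec{x})=\max\big\{x_1,\ x_2,\ 2\sqrt{x_1x_2}\big\},$$
and a consumer with this utility and budget $2$ demands exactly these bundles. Her expenditure function is $E(\vec{p})=\min\{p_1,p_2\}$, in agreement with~\eqref{eq_main}. By contrast, $2\cdot\partial\ln E(1,1)$ is the whole segment between $(2,0)$ and $(0,2)$.
\end{example}

\appendix

\section{Expenditure functions determine preferences}\label{app_dual}

\begin{lemma}
Let $u$ be a homogeneous utility (in particular, concave) with expenditure function $E$. Then
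$$u(\vec{x})=\inf_{\vec{p}\in\R_{++}^n}\frac{\langle\vec{p},\vec{x}\rangle}{E(\vec{p})}\qquad\text{for all }\vec{x}\in\R_{++}^n.$$
Hence, by continuity, $E$ determines $u$ on $\R_+^n$.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{lm_firm}, a bundle of cost $t$ has utility at most $t/E(\vec{p})$. So $u(\vec{x})$ does not exceed the infimum.

For the reverse inequality, recall that a concave function has a supporting affine function at each interior point of its domain \citep[Theorem~23.4]{rock}. Thus there is $\vec{q}\in\R^n$ such that $u(\vec{y})\leq u(\vec{x})+\langle\vec{q},\vec{y}-\vec{x}\rangle$ for all $\vec{y}\in\R_+^n$. Taking $\vec{y}=\vec{0}$ and $\vec{y}=2\vec{x}$ gives $u(\vec{x})=\langle\vec{q},\vec{x}\rangle$. Hence $0\leq u(\vec{y})\leq\langle\vec{q},\vec{y}\rangle$ for all $\vec{y}\in\R_+^n$. It follows that $\vec{q}\in\R_+^n$ and that $E(\vec{p})\geq1$ for $\vec{p}=\vec{q}+\varepsilon\vec{e}$ with any $\varepsilon>0$. At these prices,
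$$\frac{\langle\vec{p},\vec{x}\rangle}{E(\vec{p})}\leq u(\vec{x})+\varepsilon\langle\vec{e},\vec{x}\rangle,$$
and it remains to let $\varepsilon\to0$.
\end{proof}

\end{document}
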